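\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Sdet}{Sdet}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\CT}{CT}
\begin{document}

\title{Character Expansions on Unitary and Orthosymplectic Supergroups, and the Supersymmetric Leutwyler-Smilga Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balantekin's $U(N)$ character expansion formula is extended to all unitary and orthosymplectic supergroups. For any smooth function $G$ without zeros on the unit circle, $\Sdet G(U)$ is expanded in irreducible supercharacters, including the non-covariant and atypical ones. The expansion is unique and converges absolutely. The coefficient of a typical representation is one determinant built from the Fourier coefficients of $G$ and $1/G$. For atypicality $r$ it is an explicit signed sum of at most $2^r$ such determinants. As applications we expand the Wilson action, calculate an external source integral over $U(N|M)$ with an arbitrary weight, and obtain the supersymmetric Leutwyler-Smilga integral for every topological charge.
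\end{abstract}

\maketitle

\section{Introduction}

The coefficients of a Fourier series are found by integration, and in principle so are those of a character expansion on a compact group. For invariant functions that factorize over the eigenvalues, Balantekin \cite{bal84,bal00} replaced the integration by a determinant. If $G(t)=\sum_n A_nt^n$, his result for $U(N)$ is
\begin{equation}
\label{bal}
\det G(U)=\sum_{n_1\ge\cdots\ge n_N}\det(A_{n_i-i+j})\,\chi_{(n_1,\ldots,n_N)}(U),
\end{equation}
where the integers $n_i$ may have either sign. In Ref.~\cite{bal00} the extension of this formula to supergroups was left for later work.

The ordinary orthogonal and symplectic groups were then treated by Balantekin and Cassak \cite{bc}, and Schlittgen and Wettig \cite{sw} applied Eq.~(\ref{bal}) to integrals with general complex sources. For supergroups, the explicit expansions known to us are one-sided. They apply when $G$ and $1/G$ are both Taylor series, and they contain only the covariant representations of $U(N|M)$ \cite{bal84,br,amu}. With these, Lehner, Wettig, Guhr, and Wei \cite{lwgw} calculated the supersymmetric Leutwyler-Smilga integral at zero topological charge, assuming an identity later proved by He \cite{he}.

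Two difficulties stand in the way of a general formula. First, every irreducible representation of $U(N)$ becomes covariant after multiplication by a power of $\det U$, but the analogous statement already fails for $U(2|1)$. Second, atypical representations have zero norm with respect to the invariant integral, so orthogonality does not give their coefficients. They cannot be dropped, because for nontrivial supergroups $U(N|M)$ all the typical supercharacters vanish at the identity.

Here we find every coefficient for both families of supergroups. We combine the determinant form of the Weyl superdenominator, which was applied to supercharacters by Moens and Van der Jeugt \cite{mv}, with the characters of the projective representations, which are due to Brundan \cite{brundan} and to Gruson and Serganova \cite{gs}. The link between them is a constant term formula whose general linear case was given by Sergeev \cite{sergeev}.

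Sections II and III contain the expansion formulae for the unitary and orthosymplectic supergroups. Examples follow in Section IV. Section V treats an integral with external sources, and Section VI specializes it to the partition function at fixed topological charge. Section VII summarizes the scope of the results. The proofs of convergence, of the constant term formula, and of a determinant identity are collected in three appendices.

\section{Character Expansion Formula for $U(N|M)$}

Throughout the paper
\begin{equation}
\label{hyp}
G(t)=t^\nu\exp\Big(\sum_{k\in\mathbb Z}g_kt^k\Big),\qquad
\sum_k|g_k|\,|k|^p\varrho^{|k|}<\infty\quad\text{for all }p\ge0,
\end{equation}
with an integer $\nu$ and a fixed $\varrho\ge1$. For $\varrho=1$ this says exactly that $G$ is smooth and has no zeros on $|t|=1$. The function to be expanded is
\begin{equation}
\label{Phi}
\Phi(U)=\Sdet G(U)=(\Sdet U)^\nu\exp\Big(\sum_kg_k\Str U^k\Big).
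\end{equation}
We allow $U$ to lie in the complexified supergroup, provided that the singular values of its numerical part are between $1/\varrho$ and $\varrho$. Such $U$ will be called admissible.

If $U$ has eigenvalues $(x_1,\ldots,x_N|y_1,\ldots,y_M)$, then $\Phi=\prod_iG(x_i)/\prod_jG(y_j)$. Exchanging the two blocks replaces $G$ by $1/G$, so we may take $N\ge M$. We write
\begin{equation}
G(t)=\sum_nA_nt^n,\qquad 1/G(t)=\sum_nB_nt^n .
\end{equation}

The irreducible representations $L_\lambda$ are labeled by highest weights $\lambda=(n_1,\ldots,n_N|m_1,\ldots,m_M)$, made of two non-increasing sequences of integers. We take the highest weight vector to be even and denote the supercharacter by $\chi_\lambda=\sch L_\lambda$. In Appendix A we prove that there is an expansion
\begin{equation}
\label{exp}
\Phi(U)=\sum_\lambda c_\lambda\chi_\lambda(U),\qquad\sum_\lambda|c_\lambda|\dim L_\lambda<\infty .
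\end{equation}
Each of its Grassmann components converges absolutely, and uniformly on bounded sets of admissible $U$. In Appendix B we prove that the coefficients of any such expansion are
\begin{equation}
\label{proj}
c_\lambda=\frac1{|W|}\CT\Big[\,\overline{D\sch P_\lambda}\;D\,\Phi\,\Big].
\end{equation}
Here $P_\lambda$ is the projective cover of $L_\lambda$, $|W|=N!M!$ is the order of the Weyl group, the bar inverts all the variables, and $\CT$ takes the constant term. The superdenominator
\begin{equation}
D=\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(x_i-y_j)},\qquad\Delta(x)=\prod_{i<j}(x_i-x_j),
\end{equation}
is expanded in the region $|x_i|>|y_j|$. We now evaluate the two factors in Eq.~(\ref{proj}).

Put $\tilde y_j=y_{M+1-j}$. The Cauchy-Vandermonde identity, Eq.~(\ref{cv}), gives
\begin{equation}
\label{DPhi}
D\,\Phi=\det\left[\,x_i^{N-M-j}G(x_i)\;\middle|\;\frac{G(x_i)}{G(\tilde y_j)\,(x_i-\tilde y_j)}\,\right].
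\end{equation}
In this notation $i=1,\ldots,N$ labels the rows, while $j=1,\ldots,N-M$ in the left block and $j=1,\ldots,M$ in the right block. Since $1/(x-y)=\sum_{s\ge1}x^{-s}y^{s-1}$,
\begin{equation}
\label{K}
\frac{G(x)}{G(y)(x-y)}=\sum_{a,b\in\mathbb Z}K(a,b)\,x^ay^{-1-b},\qquad
K(a,b)=\sum_{s=1}^\infty A_{a+s}B_{-b-s}.
\end{equation}
This kernel is familiar from the theory of Toeplitz determinants and Schur measures \cite{bo}. Each $x_i$ occurs in one row of Eq.~(\ref{DPhi}) and each $\tilde y_j$ in one column. Hence the coefficient of $\prod_ix_i^{a_i}\prod_j\tilde y_j^{-1-b_j}$ in $D\Phi$ is
\begin{equation}
\label{kappa}
\kappa(a|b)=\det\big[\,A_{a_i-N+M+j}\;\big|\;K(a_i,b_j)\,\big].
\end{equation}
The series $D\Phi$ is antisymmetric in the $x$'s and in the $y$'s, so that
\begin{equation}
\label{pair}
\frac1{|W|}\CT\big[\,\overline{{\cal N}(a|b)}\,D\,\Phi\,\big]=\kappa(a|b),\qquad
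{\cal N}(a|b)=\det(x_i^{a_j})\det(\tilde y_i^{-1-b_j}).
\end{equation}

To describe $P_\lambda$ we use the diagrams of Brundan and Stroppel \cite{bs}. Attach to $\lambda$ the strictly decreasing lists
\begin{equation}
\label{ab}
a_i=n_i-i+N-M,\qquad b_j=-m_{M+1-j}-j .
\end{equation}
An integer position is a \emph{cross} if it is in both lists, a \emph{core} position if it is in exactly one, and \emph{empty} otherwise. The number $r$ of crosses is the atypicality of $\lambda$. Going through the crosses from right to left, join each by a \emph{cap} to the nearest empty position on its right that has not yet been used. Only core positions and complete caps lie under a cap.

For a set $S$ of caps, let $(a^S|b^S)$ be the result of replacing, in both lists, the left end of each cap in $S$ by its right end, \emph{without reordering}. Let $\lambda_S$ be the weight obtained after reordering. Brundan's theorem (Ref.~\cite{brundan}; see Proposition 2 of Ref.~\cite{gs}) states that the character of $P_\lambda$ is the sum of the characters of the $2^r$ Kac modules with highest weights $\lambda_S$. A Kac module with an even highest weight vector has supercharacter ${\cal N}/D$, evaluated on its ordered lists.

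Two signs arise in passing to supercharacters. Suppose that a cap covers $q$ core positions and $q'$ other caps, so that its length is $1+q+2q'$. Moving its cross changes $\sum_jm_j$, and with it the parity of the highest weight vector, by this length. This gives a factor $(-1)^{1+q}$. Reordering gives a further $(-1)^q$, since each core position is passed in one list, whereas two crosses that change order do so in both. Each cap in $S$ therefore contributes $-1$:
\begin{equation}
\label{P}
D\sch P_\lambda=\sum_S(-1)^{|S|}{\cal N}(a^S|b^S).
\end{equation}
Inserting Eqs.~(\ref{P}) and (\ref{pair}) into Eq.~(\ref{proj}), we reach our first main result. \emph{For every $G$ satisfying Eq.~(\ref{hyp}) and every admissible $U$,}
\begin{equation}
\label{main1}
\boxed{\;\Sdet G(U)=\sum_\lambda\Big(\sum_S(-1)^{|S|}\det\big[\,A_{a^S_i-N+M+j}\;\big|\;K(a^S_i,b^S_j)\,\big]\Big)\chi_\lambda(U)\;}
\end{equation}
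\emph{where $\lambda$ runs over all irreducible representations of $U(N|M)$ and $S$ over all sets of caps of $\lambda$.}

For $M=0$ there are no caps and no right block, and Eq.~(\ref{main1}) is Eq.~(\ref{bal}). For $M>0$ the absence of zeros is needed for $\Phi$ to be defined on the supergroup. If $G$ is analytic and free of zeros in the closed unit disk, uniqueness shows that Eq.~(\ref{main1}) reduces to the covariant expansion of Ref.~\cite{bal84}.

\section{Character Expansion Formula for the Orthosymplectic Supergroups}

Next consider the identity component of $OSp(2N+\epsilon|2M)$, with $\epsilon=0$ or $1$ and any $N,M$. The eigenvalues of $U$ are $x_i^{\pm1}$ and $y_j^{\pm1}$, together with $1$ if $\epsilon=1$. Thus
\begin{equation}
\Phi=G(1)^\epsilon\,\frac{\prod_iF(x_i)}{\prod_jF(y_j)},\qquad F(t)=G(t)G(1/t).
\end{equation}
In this section $A_n=A_{-n}$ and $B_n=B_{-n}$ are the Fourier coefficients of $F$ and $1/F$. Equations (\ref{exp}) and (\ref{proj}) remain valid with the appropriate $D$ and $W$.

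Highest weights are taken with respect to the Borel subalgebra of Ref.~\cite{gs}. It corresponds to ordering the variables as follows: first the $|N-M|$ excess variables of the more numerous kind, then $\min(N,M)$ pairs $x,y$ if $\epsilon=1$, or pairs $y,x$ if $\epsilon=0$. Let $\rho$ be its Weyl vector. Positions now belong to $\epsilon/2+\{0,1,2,\ldots\}$. With $\eta=2\epsilon-1$ define
\begin{equation}
\phi_s(x)=x^s-\eta x^{-s},\qquad\psi_s(y)=y^s+\eta y^{-s},\qquad u=x+\frac1x,\qquad v=y+\frac1y .
\end{equation}
The superdenominator is
\begin{equation}
\label{Dosp}
D=\pm\frac{\Delta(u)\Delta(v)}{\prod_{i,j}(u_i-v_j)}\prod_i\omega(x_i)\prod_j\omega'(y_j),
\end{equation}
where $(\omega,\omega')=(\phi_{1/2},\psi_{1/2})$ for $\epsilon=1$ and $(1,\psi_1)$ for $\epsilon=0$. The sign is fixed by writing each factor of the denominator as the earlier variable minus the later one. Summing two geometric series for $|x|>|y|=1$ gives
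\begin{equation}
{\cal C}(x,y)\equiv\eta\,\frac{\omega(x)\omega'(y)}{u-v}=\eta\sum_{s>0}x^{-s}\psi_s(y),
\end{equation}
with $s$ running over the positive positions. Equation (\ref{cv}) and triangular column operations now yield
\begin{equation}
\label{Ddet}
D=\begin{cases}
\det[\,\phi_s(x_i)\;|\;{\cal C}(x_i,y_j)\,],& N\ge M\quad(\text{rows }i),\\
\det[\,\psi_s(y_j)\;|\;{\cal C}(x_i,y_j)\,],& N<M\quad(\text{rows }j).
\end{cases}
\end{equation}
In the first line $s$ runs downward through the lowest $N-M$ positions, and $\phi_0$ is replaced by $1$. In the second it runs downward through the lowest $M-N$ positive positions. The factors $\eta$ and the reversal of the Cauchy columns of Eq.~(\ref{cv}) together supply the sign in Eq.~(\ref{Dosp}).

Introduce
\begin{equation}
T(a,s)=A_{a-s}-\eta A_{a+s},\qquad T'(b,s)=B_{b-s}+\eta B_{b+s}\qquad(s>0),
\end{equation}
and $T(a,0)=A_a$. The functional $h\mapsto\frac12\CT[\bar\phi_aFh]$ sends $\phi_s$ to $T(a,s)$ and $x^{-s}$ to $-\frac\eta2T(a,s)$ for $s>0$. For $\epsilon=0$ it sends $1$ to $T(a,0)$. Likewise $h\mapsto\frac12\CT[\bar\psi_bh/F]$ sends $\psi_s$ to $T'(b,s)$. Applying these functionals to the rows and columns of Eq.~(\ref{Ddet}), and using antisymmetry as before, we get
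\begin{equation}
\label{pairosp}
\frac{\CT\big[\det(\bar\phi_{a_j}(x_i))\det(\bar\psi_{b_j}(y_i))\,D\,\Phi\big]}{2^{N+M}N!\,M!}=G(1)^\epsilon\,\hat\kappa(a|b),
\end{equation}
where, with the same ranges of $s$ as in Eq.~(\ref{Ddet}),
\begin{equation}
\label{kosp}
\hat\kappa(a|b)=\begin{cases}
\det[\,T(a_i,s)\;|\;\hat K(a_i,b_j)\,],&N\ge M,\\
\det[\,T'(b_j,s)\;|\;\hat K(a_i,b_j)\,],&N<M,
\end{cases}
\qquad
\hat K(a,b)=-\frac12\sum_{s>0}T(a,s)T'(b,s).
\end{equation}

The role of the Kac modules is now played by Euler characteristics ${\cal E}(\mu)$. These are virtual representations whose characters are given by the Weyl-Kac formula. Write $\mu+\rho=(a|b)$ and take the weight $\mu$ to be even. For $\epsilon=1$, and also for $N=0$,
\[
D\sch{\cal E}(\mu)=\det(\phi_{a_j}(x_i))\det(\psi_{b_j}(y_i)),\qquad |W|=2^{N+M}N!M!.
\]
For $\epsilon=0$ and $N>0$, the reflection $x_N\to1/x_N$ permutes the $\chi_\lambda$ and fixes $\Phi$. By uniqueness of the expansion we may average $D\sch P_\lambda$ over this reflection in Eq.~(\ref{proj}). The average of $D\sch{\cal E}(\mu)$ is half the product of determinants above, with $|a_N|$ in place of $a_N$, and $|W|$ is halved as well. In every case, therefore, a term ${\cal E}(\mu)$ of $P_\lambda$ contributes the expression (\ref{pairosp}) to $c_\lambda$.

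It remains to state which terms occur. Write $\lambda+\rho=(a|b)$ and place the numbers $|a_i|$ and $b_j$ on the positions. As many equal pairs $|a_i|=b_j$ as possible are combined into crosses, and the remaining entries form the core. Only the lowest position $\epsilon/2$, called the tail, can carry more than one symbol. Draw the caps of the crosses outside the tail as in Section II. Let $f_1<f_2<\cdots$ be the empty positions beyond the tail that are still unused. If the tail carries $q>0$ crosses, they are assigned the following caps, some of which are \emph{marked}:
\begin{enumerate}
\item If the tail also carries a core entry, the caps are $(f_1,f_2),\ldots,(f_{2q-1},f_{2q})$, all marked.
\item Otherwise they are the marked caps $(f_2,f_3),\ldots,(f_{2q-2},f_{2q-1})$ and the cap $(\epsilon/2,f_1)$. The latter is marked when $\epsilon=1$ and no $a_i$ equals $+\frac12$.
\end{enumerate}
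In this language, Theorems 1--4 of Gruson and Serganova \cite{gs} read as follows. The character of $P_\lambda$ is a signed sum of the ${\cal E}(\mu)$ whose diagrams consist of the core of $\lambda$ and one cross on each cap, placed at either end. The sign contains a factor $-1$ for every marked cap whose cross is at the left end. For $\epsilon=0$, diagrams with a cross at $0$ are omitted. If a cap starts at $0$, each remaining diagram occurs with both signs of $a_N$; otherwise each diagram occurs once.

Let $(a^*|b^*)$ be the decreasing lists of the diagram with every cross at the right end of its cap. For a set $S$ of caps, none starting at $0$, let $(a^{*S}|b^{*S})$ be obtained by moving the crosses of $S$ to the left ends, without reordering. The parity of the weight $(a^*|b^*)-\rho$ relative to $\lambda$ is $\sum_j(b_j^*-b_j)$. The sign count that led to Eq.~(\ref{P}) again gives $-1$ for each cap in $S$, and for a marked cap this cancels the sign just quoted. This proves our second main result. \emph{For every $G$ satisfying Eq.~(\ref{hyp}), the coefficient of $\chi_\lambda$ in $\Sdet G(U)$ is}
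\begin{equation}
\label{main2}
\boxed{\;c_\lambda=2^{e}\,(-1)^{\sum_j(b_j^*-b_j)}\,G(1)^\epsilon\sum_S(-1)^{n(S)}\,\hat\kappa(a^{*S}|b^{*S})\;}
\end{equation}
\emph{where $n(S)$ is the number of unmarked caps in $S$, and $e=1$ if a cap starts at $0$ and $e=0$ otherwise.}

For typical $\lambda$ this is the single determinant $G(1)^\epsilon\hat\kappa(a|b)$. The cases $M=0$ and $N=\epsilon=0$ are the orthogonal and symplectic expansions of Ref.~\cite{bc}.

\section{Examples of Character Expansions}

For $U(1|1)$ the atypical representations are the powers $(\Sdet U)^n$. They have $a=b=n-1$ and the cap $(n-1,n)$. Since $K(n-1,n-1)-K(n,n)=A_nB_{-n}$, Eq.~(\ref{main1}) reads
\begin{equation}
\frac{G(x)}{G(y)}=\sum_nA_nB_{-n}\Big(\frac xy\Big)^n+\sum_{a\ne b}K(a,b)\,(x-y)x^ay^{-1-b}.
\end{equation}
At $x=y$ only the atypical terms survive, and they add up to $1$.

Next let $G(t)=t^\nu e^t$, so that $\Phi=(\Sdet U)^\nu e^{\Str U}$ on $U(N|M)$. The left-hand side of Eq.~(\ref{K}) is $(x/y)^\nu\sum_{n\ge0}(x-y)^{n-1}/n!$. With the convention $1/n!=0$ for $n<0$, the binomial theorem gives
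\begin{equation}
\label{Knu}
A_n=\frac1{(n-\nu)!},\qquad K(k,-1-l)=\frac{(-1)^{l+\nu}}{(k-\nu)!\,(l+\nu)!\,(k+l+1)}\qquad(k+l\ne-1).
\end{equation}

Our third example is the Wilson action $\Phi=\exp[\frac\beta2\Str(U+U^{-1})]$ on $U(N|M)$. Here $A_n=I_n$ and $B_n=(-1)^nI_n$, where $I_n=I_n(\beta)$ is the modified Bessel function. Put $w_s=I_{a+s}I_{b+s+1}-I_{a+s+1}I_{b+s}$. The recursion $I_{n-1}-I_{n+1}=2nI_n/\beta$ implies $(a-b)I_{a+s}I_{b+s}=\frac\beta2(w_{s-1}+w_s)$. The sum in Eq.~(\ref{K}) then telescopes to a version of the discrete Bessel kernel \cite{bo},
\begin{equation}
\label{Kw}
K(a,b)=(-1)^b\,\frac\beta2\,\frac{I_{a+1}I_b-I_aI_{b+1}}{a-b}\qquad(a\ne b).
\end{equation}
The diagonal entries follow from $K(0,0)=\frac12(1-I_0^2)$ and $K(a-1,a-1)-K(a,a)=(-1)^aI_a^2$. Every coefficient is thus an explicit polynomial in $\beta$ and Bessel functions. For instance, the trivial representation of $U(2|2)$ has the caps $(-1,0)$ and $(-2,1)$, and its four determinants add up to
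\begin{equation}
\label{c22}
c_0=I_0^4-2I_0^2I_1^2+\frac12I_1^4+\frac{\beta^2}2\big(I_1^2-I_0I_2\big)^2 .
\end{equation}
These coefficients also solve a counting problem. Let $V$ be the defining representation. Expanding the exponential shows that the coefficient of $(\beta/2)^k/k!$ in $(-1)^{\sum_jm_j}c_\lambda$ is the number of times $L_\lambda$ occurs as a composition factor of $(V\oplus V^*)^{\otimes k}$. From Eq.~(\ref{c22}), $c_0=1+2(\beta/2)^2+\frac32(\beta/2)^4+\cdots$. This corresponds to two trivial factors in $V\otimes V^*$ and six in $(V\otimes V^*)^{\otimes2}$.

Finally take $\Phi=\exp(\frac\beta2\Str U)$ on an orthosymplectic supergroup. Then $T(a,s)=I_{a-s}-\eta I_{a+s}$ and $T'(b,s)=(-1)^{b-s}(I_{b-s}-I_{b+s})$. For $OSp(3|2)$ the trivial and the defining representations both have the cap $(\frac12,\frac32)$, which is marked only for the trivial one. Equation (\ref{main2}) gives
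\begin{equation}
c_0=-e^{\beta/2}\big[\hat K(\tfrac12,\tfrac12)+\hat K(\tfrac32,\tfrac32)\big],\qquad
c_V=e^{\beta/2}\big[\hat K(\tfrac12,\tfrac12)-\hat K(\tfrac32,\tfrac32)\big],
\end{equation}
and the sums over $s$ can be done with Eq.~(\ref{Kw}):
\begin{align}
\hat K(\tfrac12,\tfrac12)&=-\tfrac12\big[I_0^2-\beta(I_0^2-I_1^2)\big],\nonumber\\
\hat K(\tfrac32,\tfrac32)&=-\tfrac12\big[I_0^2-2I_1^2+\tfrac\beta3(I_1^2-I_2^2)\big].
\end{align}

\section{Integrals with External Sources}

We now apply Eq.~(\ref{main1}) to the integral
\begin{equation}
J=\int_{U(N|M)}dU\,\Sdet G(XU)\,\exp\big[\Str(YU^{-1})\big],
\end{equation}
where $X$ is admissible and $Y$ is invertible. We assume that $XY$ is diagonalizable, with eigenvalues $(x_1,\ldots,x_N|y_1,\ldots,y_M)$ whose numerical parts are distinct. The measure is normalized as in Ref.~\cite{lwgw}, and $C_N=\prod_{p=0}^{N-1}p!$.

By Schur's lemma, matrix elements of inequivalent irreducible representations are orthogonal. The exponential contains only covariant representations, whose norms were found by Alfaro, Medina, and Urrutia \cite{amu}. Their result, as recorded in Section III of Ref.~\cite{lwgw}, gives for every $\lambda$
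\begin{equation}
\label{amu}
\int dU\,\chi_\lambda(XU)\,e^{\Str(YU^{-1})}=C_NC_M\,\frac{(-1)^{\sum_jm_j}}{\prod_ia_i!\,\prod_jl_j!}\,\chi_\lambda(XY),\qquad l_j=m_j+M-j .
\end{equation}
The right-hand side vanishes unless all $a_i$ and $l_j$ are non-negative, which is the condition for $\lambda$ to be covariant and typical.

Uniform convergence allows us to integrate Eq.~(\ref{main1}) term by term. For the surviving weights $c_\lambda=\kappa(a|b)$ and $\chi_\lambda={\cal N}(a|b)/D$, and the exponents of the $y$'s in ${\cal N}$ are the $l_j$. Moreover $\sum_jm_j=\sum_jl_j-M(M-1)/2$. Hence $DJ/(C_NC_M)$ is obtained from the series $D\Phi$ by the substitutions
\[
x^k\to x^k/k!,\qquad y^l\to(-y)^l/l!
\]
in each variable, followed by multiplication by $(-1)^{M(M-1)/2}$. The substitutions can be made entry by entry in Eq.~(\ref{DPhi}), and the sign restores the natural order of the $y$'s. We obtain
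\begin{equation}
\label{J}
J=C_NC_M\,\frac{\prod_{i,j}(x_i-y_j)}{\Delta(x)\Delta(y)}\,\det\big[\,h_{N-M-j}(x_i)\;\big|\;H(x_i,y_j)\,\big],
\end{equation}
with the entire functions
\begin{equation}
h_r(x)=\sum_{k\ge0}A_{k-r}\frac{x^k}{k!},\qquad
H(x,y)=\sum_{k,l\ge0}K(k,-1-l)\,\frac{x^k(-y)^l}{k!\,l!}.
\end{equation}
The integral is therefore a single determinant for every weight $G$.

\section{Effective QCD Partition Functions}

The finite volume partition function of QCD at topological charge $\nu$ is the unitary integral of Leutwyler and Smilga \cite{ls}. Its counterpart on the compact supergroup is
\begin{equation}
Z_\nu=\int_{U(N|M)}dU\,(\Sdet U)^\nu\exp\big[\Str(XU+YU^{-1})\big].
\end{equation}
It was calculated for $\nu=0$ in Refs.~\cite{lwgw,he}, and the inclusion of the superdeterminant was left open in Ref.~\cite{lwgw}. The partially quenched partition function of Refs.~\cite{sv,fa}, which has a noncompact bosonic sector, is a different integral.

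We have $Z_\nu=(\Sdet X)^{-\nu}J$ with $G(t)=t^\nu e^t$, for which $\varrho$ is arbitrary. For integer $r$ let
\begin{equation}
\varphi_r(z)=\sum_{k\ge0}\frac{z^k}{k!\,(k-r)!}=z^{r/2}I_r(2\sqrt z).
\end{equation}
Equation (\ref{Knu}) gives $h_r=\varphi_{\nu+r}$ and
\begin{equation}
H(x,y)=(-1)^\nu\sum_{k,l\ge0}\frac{x^ky^l}{k!\,(k-\nu)!\,l!\,(l+\nu)!\,(k+l+1)} .
\end{equation}
Because $k(k-\nu)-l(l+\nu)=(k+l)(k-\nu-l)$, multiplication by $x-y$ replaces the factor $1/(k+l+1)$ in this series by $k-\nu-l$. Using $\varphi_{-r}(y)=y^{-r}\varphi_r(y)$ we find
\begin{equation}
H(x,y)=(-y)^{-\nu}\,\frac{\varphi_{\nu+1}(x)\varphi_\nu(y)-\varphi_\nu(x)\varphi_{\nu+1}(y)}{x-y}.
\end{equation}

We can now use Eq.~(\ref{two}) with $f=\varphi_\nu$ and $g=\varphi_{\nu+1}$. The recursion $\varphi_{r+2}=z\varphi_r-(r+1)\varphi_{r+1}$ shows by induction that $\varphi_{\nu+r}$ equals the function $e_r$ of Appendix C plus a combination of $e_0,\ldots,e_{r-1}$. Thus $e_r$ may be replaced by $\varphi_{\nu+r}$ on both sides of that identity. With $(z_1,\ldots,z_{N+M})=(x_1,\ldots,x_N,y_1,\ldots,y_M)$, Eq.~(\ref{J}) yields
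\begin{equation}
\label{Znu}
Z_\nu=C_NC_M\,(\Sdet X)^{-\nu}\prod_{j=1}^M(-y_j)^{-\nu}\;\frac{\det\big[\varphi_{\nu+N+M-j}(z_i)\big]}{\Delta(x)\Delta(y)}
\end{equation}
for every integer $\nu$. The one-parameter power series identity of Ref.~\cite{he} could also be used for this last step.

For $X=Y=\frac12\,{\rm diag}(\mu_1,\ldots,\mu_{N+M})$, Eq.~(\ref{Znu}) becomes
\begin{equation}
Z_\nu=(-1)^{\nu M}\,2^{[(N-M)^2-N-M]/2}\,C_NC_M\,
\frac{\det\big[\mu_i^{N+M-j}I_{\nu+N+M-j}(\mu_i)\big]}{\Delta(\mu_1^2,\ldots,\mu_N^2)\,\Delta(\mu_{N+1}^2,\ldots,\mu_{N+M}^2)} .
\end{equation}
At $M=0$ this is the unequal mass partition function of Ref.~\cite{bal00}, and at $\nu=0$ it is the formula of Refs.~\cite{lwgw,he}.

\section{Conclusions}

Equations (\ref{main1}) and (\ref{main2}) give the complete expansion of $\Sdet G(U)$ in irreducible supercharacters on $U(N|M)$ and on the identity component of every orthosymplectic supergroup. They contain the determinant formulae of Refs.~\cite{bal84,bal00,bc} as special cases. Relative to the ordinary groups there are two changes. Some columns of the determinant are replaced by a kernel that couples $G$ with $1/G$, and each degree of atypicality adds a two-term difference or sum along a cap.

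We have not treated the second component of $OSp(2N|2M)$, or the queer and periplectic supergroups. For the last two the superdenominator is a Pfaffian, which suggests that the coefficients will be sums of Pfaffians. It would also be useful to have a counterpart of Eq.~(\ref{J}) for the noncompact manifolds of partially quenched QCD.

\appendix
\renewcommand{\theequation}{\Alph{section}\arabic{equation}}

\section{Existence and Convergence of the Expansion}

The following argument applies to both families. Let $V$ be the defining representation, $d$ its total dimension, and ${\cal T}=V\oplus V^*\oplus\mathbb C$. The entries of $U$ and $U^{-1}$ generate the regular functions on the supergroup. Every $L_\lambda$ is therefore, up to parity, a subquotient of some ${\cal T}^{\otimes\ell}$. Let $\ell_\lambda$ be the least such $\ell$. For an integer $\sigma\ge0$ define
\begin{equation}
\Big\|\sum_\lambda c_\lambda\chi_\lambda\Big\|=\sum_\lambda|c_\lambda|\,(\dim L_\lambda)\,(1+\ell_\lambda)^\sigma\varrho^{\ell_\lambda}.
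\end{equation}
The composition factors of $L_\lambda\otimes L_\mu$ have $\ell\le\ell_\lambda+\ell_\mu$, and their dimensions add up to $\dim L_\lambda\dim L_\mu$. The norm is thus submultiplicative, and the series of finite norm form a Banach algebra.

Newton's identity
\begin{equation}
\Str U^k=\sum_{j=1}^k(-1)^{j-1}j\,\sch(\Lambda^jV\otimes S^{k-j}V)
\end{equation}
involves only summands of $V^{\otimes k}$ of dimension at most $(1+k)^{2d}$. The same holds for $U^{-k}$ with $V^*$ in place of $V$. Therefore
\begin{equation}
\|\Str U^k\|\le(1+|k|)^{2d+\sigma+2}\varrho^{|k|}\qquad(k\ne0).
\end{equation}
By Eq.~(\ref{hyp}) the exponent in Eq.~(\ref{Phi}) belongs to the Banach algebra. So do its exponential and the character $(\Sdet U)^\nu$. Their product is a series $\sum c_\lambda\chi_\lambda$ whose norm is finite for every $\sigma$.

Now let $U$ be admissible, with entries in a Grassmann algebra on $\sigma$ generators. Its matrix on ${\cal T}$ is a numerical matrix of operator norm at most $\varrho$ plus a nilpotent part. In the $\ell$-th tensor power the nilpotent part can appear at most $\sigma$ times. Each Grassmann component of this power therefore has norm at most $C(1+\ell)^\sigma\varrho^\ell$, with $C$ uniform on bounded sets of $U$. In a suitable homogeneous orthonormal basis, the matrix of $U$ on $L_\lambda$ is a diagonal block of its matrix on ${\cal T}^{\otimes\ell_\lambda}$. Hence every component of $\chi_\lambda(U)$ is bounded by $C\|\chi_\lambda\|$. Evaluation at $U$ is thus a continuous algebra homomorphism, and the series converges to $\Phi(U)$ in the manner stated after Eq.~(\ref{exp}).

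\section{The Constant Term Formula}

Let $\mathfrak g$ be the Lie superalgebra, $\mathfrak g_0$ its even part, and $\mathfrak h$ the Cartan subalgebra. We prove that for finite-dimensional representations $P$ and $E$, with $P$ projective,
\begin{equation}
\label{ct}
|W|\,\sdim{\rm Hom}_{\mathfrak g}(P,E)=\CT\big[\,\overline{D\sch P}\;D\sch E\,\big].
\end{equation}
The general linear case is in Ref.~\cite{sergeev}. The proof below covers both families. The use of $\mathfrak n$-cohomology follows Section 2 of Ref.~\cite{gs}.

Choose the positive roots by ordering all the $x$'s before all the $y$'s, and put
\begin{equation}
R=\prod_{\alpha>0\ {\rm even}}(1-e^{-\alpha})\Big/\prod_{\alpha>0\ {\rm odd}}(1-e^{-\alpha}),
\end{equation}
expanded in the $e^{-\alpha}$. Up to a sign and a monomial this is the series $D$ of the text. The right-hand side of Eq.~(\ref{ct}) is therefore $\CT[R\,(\bar R\sch Q)]$, where $Q=P^*\otimes E$. Projective and injective representations of these supergroups coincide \cite{serganova}, so $Q$ is both.

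For a subalgebra $\mathfrak k\supset\mathfrak h$, the Hochschild-Serre spectral sequence \cite{fuks} starts from
\begin{equation}
E_1^{pq}=H^q\big(\mathfrak k,\mathfrak h;\Lambda^p(\mathfrak g/\mathfrak k)^*\otimes Q\big)
\end{equation}
and converges to the relative cohomology $H^{p+q}(\mathfrak g,\mathfrak h;Q)$. We use it twice to calculate $\Xi=\sum_i(-1)^i\sdim H^i(\mathfrak g,\mathfrak h;Q)$.

First take $\mathfrak k=\mathfrak g_0$. Since $\mathfrak g_0$ acts semisimply,
\[
E_2^{pq}=H^p(\mathfrak g,\mathfrak g_0;Q)\otimes H^q(\mathfrak g_0,\mathfrak h;\mathbb C).
\]
The first factor is ${\rm Ext}^p(\mathbb C,Q)$. It is ${\rm Hom}_{\mathfrak g}(P,E)$ for $p=0$ and vanishes otherwise, because $Q$ is injective. The second factor is the cohomology of the ordinary flag manifold, which lies in even degrees and has total dimension $|W|$. So $\Xi$ is the left-hand side of Eq.~(\ref{ct}).

Next take $\mathfrak k=\mathfrak h\oplus\mathfrak n$, with $\mathfrak n$ spanned by the negative root vectors. Then $E_1^{pq}$ is the zero weight space of $H^q(\mathfrak n;\Lambda^p(\mathfrak g/\mathfrak k)^*\otimes Q)$. By Corollary 1 of Ref.~\cite{gs}, the weight multiplicities of $H^q(\mathfrak n;P_\lambda)$ are the multiplicities of $L_\lambda$ in the duals of the $q$-th cohomology groups of line bundles on the flag supervariety. These vanish for $q>\dim\mathfrak n_0$, so $H^\bullet(\mathfrak n;Q)$ is finite-dimensional. Counting cochains weight by weight gives
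\begin{equation}
\sum_q(-1)^q\sch H^q(\mathfrak n;Q)=\bar R\sch Q,\qquad\sum_p(-1)^p\sch\Lambda^p(\mathfrak g/\mathfrak k)^*=R .
\end{equation}
The $\mathfrak k$-module $\Lambda^p(\mathfrak g/\mathfrak k)^*$ has a filtration with one-dimensional quotients whose weights are sums of $p$ positive roots. For large $p$ these cannot cancel any of the finitely many weights of $H^\bullet(\mathfrak n;Q)$. Hence the whole page $E_1$ is finite-dimensional, and its Euler characteristic is $\Xi=\CT[R\,(\bar R\sch Q)]$. This proves Eq.~(\ref{ct}).

Taking $P=P_\lambda$ and $E=L_\mu$ shows that the functional in Eq.~(\ref{proj}) sends $\chi_\mu$ to $\delta_{\lambda\mu}$. By Eqs.~(\ref{cv}) and (\ref{Ddet}) the coefficients of the series $D$ are bounded. The absolute values of the Fourier coefficients of $\chi_\mu$ add up to at most $\dim L_\mu$. The functional can therefore be applied term by term to Eq.~(\ref{exp}), which proves Eq.~(\ref{proj}) and the uniqueness of the expansion.

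\section{Determinant Identities}

For $N\ge M$ the Cauchy-Vandermonde identity \cite{bf,mv} is
\begin{equation}
\label{cv}
\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(x_i-y_j)}=\det\left[\,x_i^{N-M-j}\;\middle|\;\frac1{x_i-y_{M+1-j}}\,\right].
\end{equation}

Given two functions $f$ and $g$, put $e_{2s}(z)=z^sf(z)$ and $e_{2s+1}(z)=z^sg(z)$. With $(z_i)=(x_1,\ldots,x_N,y_1,\ldots,y_M)$,
\begin{equation}
\label{two}
\det\big[e_{N+M-j}(z_i)\big]=\prod_{i,j}(x_i-y_j)\,\det\left[\,e_{N-M-j}(x_i)\;\middle|\;\frac{g(x_i)f(y_j)-f(x_i)g(y_j)}{x_i-y_j}\,\right].
\end{equation}
The case $N=M$ goes back to Okada \cite{okada}. To prove the general case, treat the $z_i$, $f(z_i)$, and $g(z_i)$ as indeterminates. Let $\Pi(z)=\prod_j(z-y_j)$ and $\Pi_j(z)=\Pi(z)/(z-y_j)$, so that $\prod_j\Pi_j(y_j)=(-1)^{M(M-1)/2}\Delta(y)^2$. Perform the following operations on the left-hand side:
\begin{enumerate}
\item Replace each of the first $N-M$ columns, $e_{r+2M}$, by $\Pi e_r$. This leaves the determinant unchanged.
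\item Reorder the remaining columns as $z^{M-1}g,\ldots,g,z^{M-1}f,\ldots,f$. This multiplies it by $(-1)^{M(M-1)/2}$.
\item In both groups replace the powers of $z$ by $\Pi_1,\ldots,\Pi_M$. This multiplies it by $\Delta(y)^2$.
\item Replace $\Pi_jg$ by $\Pi_j[f(y_j)g-g(y_j)f]$. This multiplies it by $\prod_jf(y_j)$.
\end{enumerate}
The first $N$ columns now vanish in the last $M$ rows. The lower right block is diagonal with entries $\Pi_j(y_j)f(y_j)$, and its determinant equals the factor accumulated in steps 2--4. Canceling it and taking $\Pi(x_i)$ out of the $i$-th row gives Eq.~(\ref{two}).

\end{document}
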